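\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}\newcommand{\cF}{\mathcal F}
\newcommand{\Proj}{\operatorname{Proj}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{say}[thm]{}

\begin{document}
\title[The real minimal model program]{The Real Minimal Model Program for
Threefolds\\ via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Nash \cite{Nash52} asked which manifolds occur as real loci of rational
varieties. For surfaces the answer goes back to \cite{Com14}. In dimension 3
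Koll\'ar approached the question through the minimal model program (MMP) over
$\R$. It transforms a smooth projective real 3-fold $X$ by divisorial
contractions and flips
$$
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X^*
$$
into a minimal model or a Mori fiber space. The main theorem of \cite{Kol99}
says that little topology is lost on the way, provided $X(\R)$ avoids three
kinds of surfaces. The purpose of this paper is to give a short proof of it.

\begin{defn}
A closed PL surface in a 3-manifold is {\it forbidden} if it is a 2-sided
$\RP^2$, a 1-sided torus, or a 1-sided Klein bottle with nonorientable
neighborhood. An orientable 3-manifold has no forbidden surfaces.

If $Y$ is a real 3-fold with isolated singularities, then $Y(\R)$ is locally a
cone over a closed surface, the {\it link}. The {\it topological normalization}
$\overline{Y(\R)}$ is obtained by giving each component of a nonempty link its
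own vertex. We write $M(Y)$ for $\overline{Y(\R)}$ with its isolated points
removed.
\end{defn}

\begin{thm}[{\cite[1.1, 1.7]{Kol99}}]\label{main}
Let $X$ be a smooth projective real 3-fold such that $X(\R)$ has no forbidden
surface, and let $X^*$ be the outcome of any MMP over $\R$ for $X$. Then
$M(X^*)$ is a closed PL 3-manifold, and a finite sequence of the following
operations turns it into $X(\R)$:
\begin{enumerate}
\item connected sum of two components,
\item connected sum with $S^1\times S^2$,
\item connected sum with $\RP^3$.
\end{enumerate}
\end{thm}

The argument also recovers Koll\'ar's lists of singularities and of steps. A
subscript $\geq m$ indicates a power series of multiplicity at least $m$.

\begin{thm}[{\cite[1.9, 1.12]{Kol99}}]\label{lists}
In the situation of (\ref{main}), each real point of each $X_i$ is, up to real
analytic equivalence,
\begin{enumerate}
\item smooth, or
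\item $(x^2+y^2+g_{\geq 2}(z,t)=0)$, where $g$ is not negative on a whole
punctured neighborhood of $0\in\R^2$, or
\item $(x^2+y^3+(z^2+t^2)^2+yg_{\geq4}(z,t)+h_{\geq6}(z,t)=0)$.
\end{enumerate}
Each step $X_i\dashrightarrow X_{i+1}$ is
\begin{enumerate}\setcounter{enumi}{3}
\item an isomorphism between neighborhoods of the real loci, or
\item a contraction which collapses a 1-complex in $X_i(\R)$ and, after a change
near that complex, gives a PL homeomorphism
$\overline{X_i(\R)}\to\overline{X_{i+1}(\R)}$, or
\item the inverse of the blow up of a smooth real point, or
\item the inverse of a weighted blow up of a point of type (2). Either the
weights are $(r,r,1,1)$ and $g$ has multiplicity $2r$, or they are $(r,r,2,1)$
with $r\geq3$ odd, and $g$ has weight $2r$ and contains $z^r$.
\end{enumerate}
\end{thm}

\begin{say}[Method of the proof]
As in \cite{Kol99}, we show by induction that all real points have index 1. The
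difficult steps are those $f:Y\to X$ which contract a divisor $E$ to a real
point. Koll\'ar goes through the 19 types of real terminal singularities found in
\cite{Kol98}, and looks for the possible $f$ by computing weighted blow ups of
each \cite[Secs.~9--11]{Kol99}.

We make no assumption on the type of the point and apply Riemann--Roch to $E$.
The correction terms come in conjugate pairs, and there is room for only one
pair. This gives a closed formula for the Hilbert series of the graded ring of
$E$ (\ref{hilb}). From it we read off the equation $x^2+y^2+g(z,t)$ and the
weights, unless the first two generators satisfy $z^2+t^2=0$. In that case
$E(\R)$ is a circle on which a multiple of $E$ has odd degree, and this alone
determines the topology.

The real classification is not used. Mori's list of complex terminal
singularities enters only through the standard facts in section 2. Section 8 is
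needed only for the normal form (\ref{lists}.3), not for (\ref{main}).
\end{say}

\begin{say}[Sources]
The use of singular Riemann--Roch and of the graded ring to study divisorial
contractions is due to Kawakita \cite{Kwk01,Kwk05}. In particular, the identity
(\ref{hilb}.6) is in \cite[Sec.~2]{Kwk05}. He works over $\C$ with $E$
irreducible, while our $E$ may split over $\C$, and we use none of his
classification theorems. The new part of this paper is the way the real structure
is combined with his method in sections 6--7.

The remaining ideas are largely Koll\'ar's: the cutting argument in (\ref{top}),
the cyclic cover in (\ref{fiber}) and the search for forbidden surfaces in
(\ref{curve}) and (\ref{links}) are adapted from \cite[Secs.~5, 7, 8]{Kol99} and
\cite[Secs.~4--5]{Kol98}. Lemma (\ref{gor}) is essentially due to Mori
\cite{Mor88} and Cutkosky \cite{Cut88}. All of these are proved below.
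\end{say}

\section{Results from Minimal Model Theory}

\begin{say}[The steps]
Every $X_i$ is projective, terminal and $\Q$-factorial over $\R$. A step starts
with a birational contraction $f:Y\to X$ such that $-K_Y$ is $f$-ample. (From now
on $X$ denotes the target of $f$.) Either $f$ is small and is flipped, or its
exceptional set is a divisor $E$, irreducible over $\R$, and $-E$ is $f$-ample.
See \cite{KM98}. Curves and divisors on a real variety are defined over $\R$
unless we pass to $\C$. Intersection numbers are computed over $\C$.
\end{say}

\begin{say}[Terminal 3-fold singularities]\label{term}
They are isolated. The {\it index} is the least $n\geq 1$ such that $nK$ is
Cartier.
\begin{enumerate}
\item The index 1 cover is a $\mu_n$-cover, \'etale outside the point. It is
smooth or an isolated cDV point, hence a hypersurface of multiplicity $\leq2$
\cite[Sec.~3]{Rei87}.
\item A $\Q$-Cartier Weil divisor $D$ is locally linearly equivalent to a
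multiple of $K$ \cite[5.2]{Kwm88}. So it is Cartier at points of index 1. The
sheaf $\cO(D)$ is Cohen--Macaulay \cite[5.25]{KM98}.
\item If $\mu_m$ acts freely on $\C^3\setminus\{0\}$ with weights $0<a_i<m$ and
the quotient is terminal, then $a_1+a_2+a_3>m$ \cite[4.11]{Rei87}.
\end{enumerate}
\end{say}

\begin{say}[Vanishing]\label{van}
Let $f:Y\to X$ be projective and birational, $Y$ terminal, and $D$ a $\Q$-Cartier
Weil divisor with $D-K_Y$ $f$-nef. Then $R^if_*\cO_Y(D)=0$ for $i>0$
\cite[1-2-5, 1-2-6]{KMM87}. The same holds for analytic germs \cite{Nak87}.
\end{say}

\begin{say}[Riemann--Roch]\label{rr}
Let $Y$ be a projective terminal 3-fold over $\C$. A point $p\in Y$ deforms to a
finite collection of quotient singularities $Q$ of type $\frac1{r_Q}(1,-1,b_Q)$
with $b_Q$ prime to $r_Q$, called its {\it basket}. The index of $p$ is the least
common multiple of the $r_Q$ \cite[6.4]{Rei87}. If $D\sim iK_Y$ at $p$, put
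$v_Q(D)=ib_Q\in\Z/r_Q$ and
$$
\beta_Q(D)=\frac{v(r_Q-v)}{2r_Q},\quad\text{where $0\leq v\leq r_Q$ represents
$v_Q(D)$.}
$$
Subtracting Reid's formula \cite[10.2]{Rei87} for $D$ from the one for $D+K_Y$
gives, for every $\Q$-Cartier Weil divisor $D$,
$$
\psi(D):=\chi(\cO_Y(D+K_Y))-\chi(\cO_Y(D))
=\tfrac12K_Y\cdot D^2+\sum_Q\beta_Q(D)+\psi(0).
$$
The sum runs over the baskets of all points (cf.\ \cite[Sec.~2]{Kwk05}).
\end{say}

\section{The Topology of a Contraction}

The following property will be carried through the MMP.

\begin{defn}\label{tame}
A projective terminal real 3-fold $Y$ is {\it tame} if
\begin{enumerate}
\item every real point has index 1,
\item every link is a (possibly empty) union of spheres, so that $M(Y)$ is a
closed PL 3-manifold, and
\item $M(Y)$ has no forbidden surface.
\end{enumerate}
A surface can be pushed off any finite set, so (3) may be tested after removing
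finitely many points.
\end{defn}

\begin{prop}\label{top}
Let $Y$ be tame and $f:Y\to X$ a divisorial contraction. Assume that
\begin{enumerate}
\item $f(E)$ has finitely many real points, they have index 1 on $X$, and their
links are unions of spheres;
\item outside a finite set, $E(\R)$ is locally a manifold of dimension 1 or 2.
\end{enumerate}
Then $X$ is tame, and $M(Y)$ is obtained from $M(X)$ by the operations
(\ref{main}.1--3). If $\dim E(\R)\leq1$, then $f$ can be changed near $E(\R)$ to
a PL homeomorphism $M(Y)\to M(X)$.
\end{prop}

\begin{proof}
The complement of a finite set in $M(X)$ is open in $M(Y)$, so $X$ is tame. Let
$F\subset M(Y)$ be the preimage of $E(\R)$. Small conical neighborhoods of the
real points of $f(E)$ pull back to a regular neighborhood $U$ of $F$. Its
boundary consists of the links, and $M(X)$ is $M(Y)\setminus\operatorname{Int}U$
with these spheres capped by balls. If $\dim F\leq1$ then $U$ is a union of
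balls, which gives the last claim.

A {\it 0-surgery} on a possibly disconnected 3-manifold removes two open balls
and identifies the two boundary spheres. If $V$ is bounded by spheres, let
$\hat V$ be the result of capping them. Thus $M(Y)$ arises from
$M(X)\sqcup\hat U$ by 0-surgeries. If $V_1$ is $V$ cut along a properly embedded
disc, then $V_1$ is again bounded by spheres. Completing the disc to a sphere
inside the cap shows that $\hat V$ arises from $\hat V_1$ by a 0-surgery.

By (2), outside small balls around finitely many points, $U$ consists of
thickened arcs and of interval bundles over compact surfaces. The bundles meet
the boundary of each ball in disjoint annuli. These bound disjoint slabs
$D^2\times[0,1]$ in the ball, and the rest of the ball is a union of balls. Add
the slabs to the bundles. We see that $U$ can be cut along discs into balls and
interval bundles over closed surfaces. The latter are bounded by spheres, so
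capping them gives $S^3$ or $\RP^3$.

Hence $M(Y)$ arises by 0-surgeries from $M(X)$ and copies of $S^3$ and $\RP^3$.
No component of $M(Y)$ lies in $U$, so we can order the surgeries so that each
involves a component which already contains a piece of $M(X)$. Each is then a
connected sum of two such components, or a connected sum with $S^3$, $\RP^3$ or
an $S^2$-bundle over $S^1$. The nonorientable bundle is the mapping torus of a
reflection, in which the equator sweeps out a 1-sided torus. This torus would
survive in $M(Y)$, so only $S^1\times S^2$ occurs.
\end{proof}

\section{Contractions with 1-Dimensional Fibers}

\begin{say}\label{germ}
An {\it extremal germ} is a projective bimeromorphic morphism $f:(Y,C)\to(X,P)$
of normal complex analytic germs, where $Y$ is a terminal 3-fold, $-K_Y$ is
$f$-ample and the reduced fiber $C$ over $P$ is a curve. By (\ref{van}) and
$R^2f_*=0$, every quotient of $\cO_Y$ or of $\omega_Y$ supported on $C$ has
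$H^1=0$. In particular $C$ is a tree of smooth rational curves $C_i$.

By the exponential sequence, a line bundle on the germ is determined by its
degrees on the $C_i$. So a union of small discs transversal to all components but
$C_0$ moves without base points, and contracts $C_0$ alone. Thus $(Y,C_0)$ is
again an extremal germ.
\end{say}

\begin{lem}\label{gor}
Let $f:(Y,C)\to(X,P)$ be an extremal germ.
\begin{enumerate}
\item A point of index 1 lies on only one component of $C$.
\item Assume that $K_Y$ is Cartier. Then $C\cong\PP^1$, $K_Y\cdot C=-1$, $X$ is
smooth, and $f_*\cO_Y(-K_Y)\to H^0(C,\cO(1))$ is onto. Moreover $Y$ has at most
one singular point, and if it has none then $C$ has normal bundle
$\cO\oplus\cO(-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cF$ and $\cF_i$ be the restrictions of $\omega_Y$ to $C$ and $C_i$, modulo
torsion. Then $H^1(\cF)=0$, and $H^0(\cF_i)=0$ since $K_Y\cdot C_i<0$. The
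cokernel of $\cF\hookrightarrow\bigoplus\cF_i$ has finite length and no sections,
so it is zero. At a point of index 1 the stalk of $\cF$ is that of $\cO_C$, which
is indecomposable. This proves (1).

In (2) we get $C\cong\PP^1$, and $H^1(\omega_Y|_C)=0$ gives $K_Y\cdot C=-1$. Let
$I$ be the ideal of $C$. Since $Y$ is locally a hypersurface, $\Omega_Y|_C$ has
determinant $\omega_Y|_C$. The sequence
$0\to I/I^2\to\Omega_Y|_C\to\Omega_C\to0$ shows that
$$
I/I^2\cong\cO(a)\oplus\cO(b)\oplus\tau,\qquad a+b+\operatorname{length}\tau=1,
$$
where the torsion $\tau$ is supported exactly at the singular points of $Y$. From
$H^0(\omega_Y|_C)=H^1(\omega_Y/I^2\omega_Y)=0$ we get $H^1((I/I^2)(-1))=0$, that
is, $a,b\geq0$. This proves the last sentence of (2).

It follows that $V=H^0(I/I^2)$ has dimension 3 and that $V\otimes\cO_C\to I/I^2$
is onto with kernel $\cO(-1)$. Hence $\operatorname{Sym}^jV\otimes\cO_C\to
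I^j/I^{j+1}$ is onto, and its kernel contains
$\operatorname{Sym}^{j-1}V\otimes\cO(-1)$ with finite colength. So $I^j/I^{j+1}$
and its twist by $\cO(1)$ have no $H^1$, and
$\operatorname{Sym}^jV\to H^0(I^j/I^{j+1})$ is onto. By the theorem on formal
functions, sections of $-K_Y$ lift from $C$, and $\hat\cO_{X,P}$ is a quotient of
$\C[[V]]$. Thus $X$ is smooth.
\end{proof}

\begin{thm}\label{fiber}
Let $f:Y\to X$ be a birational contraction of the MMP over $\R$, where $Y$ has
index 1 at its real points. Assume that the reduced fiber $C$ over $P\in X(\R)$
is a curve. Then $K_Y$ is Cartier along $C$. Hence $C\cong\PP^1_\R$, $X$ is
smooth at $P$, and $f$ is not small.
\end{thm}

\begin{proof}
The components and the singular points of $C_\C$ are the vertices of a bipartite
tree, so conjugation fixes one of them. By (\ref{gor}.1) it is a component $C_0$.
It is enough to prove that $K_Y$ is Cartier along $C_0$, for then $C=C_0$ by
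(\ref{gor}.1), and (\ref{gor}.2) gives the rest.

Suppose not, and work on the germ $(Y,C_0)$. Let $p_j,\bar p_j$ be its points of
index $>1$ and $m$ the least common multiple of their indices. Choose local
divisors $D_j\in|K_Y|$ at $p_j$ which meet $C_0$ only there, and put
$T=\sum(D_j-\bar D_j)$. Then $T\cdot C_0=0$, so $T$ has order exactly $m$ in the
class group of the germ. The associated $\mu_m$-cover $(\tilde Y,\tilde C)$ is
connected, is a union of index 1 covers over $p_j$ and $\bar p_j$, and is \'etale
elsewhere. By Stein factorization it is an extremal germ, and (\ref{gor}.2)
applies to it.

The group $\mu_m$ acts faithfully on $\tilde C\cong\PP^1$, so it has two fixed
points $0,\infty$ and acts freely elsewhere. Thus there is just one pair
$p,\bar p$, and the germs of $\tilde Y$ at $0$ and $\infty$ are conjugate. So
$\tilde Y$ cannot have exactly one singular point. It is therefore smooth, and
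$\tilde C$ has normal bundle $\cO\oplus\cO(-1)$.

For an equivariant $\cO(d)$, the weight at $0$ minus the weight at $\infty$ is
$d$ times the weight of $T_0\tilde C$. So for a suitable generator of $\mu_m$ the
weights on $\tilde Y$ are $(1,a,c)$ at $0$ and $(-1,a,c+1)$ at $\infty$, where
$0<a,c,c+1<m$. Apply (\ref{term}.3) to this generator at $0$ and to its inverse
at $\infty$:
$$
1+a+c>m,\qquad 1+(m-a)+(m-c-1)>m.
$$
These say $a+c\geq m$ and $a+c<m$, a contradiction.
\end{proof}

\begin{prop}\label{curve}
If $Y$ is tame and $f:Y\to X$ contracts $E$ to a curve $Z$, then $Z(\R)$ is
finite.
\end{prop}

\begin{proof}
Otherwise $Z(\R)$ contains a circle $\gamma$. By (\ref{fiber}) and (\ref{gor}.2),
over a neighborhood of any point of $\gamma$, two real sections of $-K_Y$ define
a morphism to $\PP^1_\R$ which is an isomorphism on each reduced fiber over
$\gamma$. So the real points over $\gamma$ form a circle bundle
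$\Sigma\to\gamma$, a torus or a Klein bottle. It lifts to $M(Y)$ because a
punctured disc is connected.

Over a general point of $\gamma$, $f$ is the blow up of a smooth curve in a
smooth 3-fold, and the fiber satisfies $E\cdot C=K_Y\cdot C=-1$. Hence along the
loop $C(\R)$ the surface $\Sigma$ is 1-sided and $M(Y)$ is nonorientable. Thus
$\Sigma$ is forbidden.
\end{proof}

\section{Proof of the Main Theorems}

We now state the description of the divisor--to--point contractions and deduce
the main theorems from it. It is proved in sections 6--7. The {\it weight} of a
power series is the least weight of its monomials.

\begin{thm}\label{point}
Let $f:Y\to X$ contract $E$ to a real point $P$ of index $n$, and write
$K_Y=f^*K_X+\alpha E$. Assume that $Y$ has index 1 at its real points. Then one
of the following holds.
\begin{enumerate}
\item $n\leq2$, and near $P$ the morphism $f$ is real analytically equivalent to
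$Y'/\mu_n\to X'/\mu_n$. Here $X'=(x^2+y^2+g(z,t)=0)$, $Y'$ is its blow up with
weights $(\ell,\ell,\alpha,1)$, $g$ has weight $\geq2\ell$, and $\mu_2$ changes
the signs of $x,y,z$. Furthermore, either
\begin{enumerate}
\item $\alpha=1$, $\ell\in\Z$ and $Y'\to Y$ is \'etale over $Y(\R)$, or
\item $r=n\ell$ is odd, $(n,\alpha)$ is $(1,2)$ or $(2,\frac12)$, and $g$
contains $z^r$ or $t^r$ respectively.
\end{enumerate}
\item $n=1$, $E(\R)=C(\R)$ for a curve $C\cong\PP^1_\R$, and $rE\cdot C=-1$ for
some Cartier multiple $rE$.
\end{enumerate}
\end{thm}

\begin{prop}\label{links}
If in addition $Y$ is tame, then $n=1$ and the link of $P$ is a union of spheres.
In case (\ref{point}.1), $g$ is not negative on a whole punctured neighborhood of
$0$.
\end{prop}

\begin{proof}
In case (\ref{point}.2), let $F\subset M(Y)$ be the preimage of $C(\R)$. A circle
in $F$ would map to $C(\R)$ with degree $\pm1$, so the real line bundle
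$\cO_Y(rE)$ would be nontrivial on it. But this bundle is trivial on
$M(Y)\setminus F$, and a loop in a 3-manifold can be pushed off a 1-complex. So
$F$ is a forest. Its regular neighborhood is a union of balls, whose boundary is
the link of $P$.

Now consider (\ref{point}.1). If $n=2$, then $g(0,t)$ is not identically zero,
since $\mu_2$ has an isolated fixed point on $X'$. Multiplying $x,y,z$ by
$\sqrt{-1}$ is a real change of coordinates on the quotient, and it replaces $g$
by $-g(\sqrt{-1}z,t)$. So for $n=2$ we may assume that $g(0,t)<0$ for small
$t>0$.

Suppose that $g<0$ on a punctured neighborhood of $0$. In case (b), $g$ has odd
order on a coordinate axis, so we are in case (a). The $z$- and $t$-charts cover
$Y'(\R)$. The $t$-chart is
$$
x_1^2+y_1^2+g_1(z_1,t)=0,\qquad g_1=t^{-2\ell}g(z_1t,t)\leq0,
$$
and the $z$-chart is similar. A real zero of $g_1$ is a critical point, so it
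gives a singular point of $Y'$. Since $Y'\to Y$ is \'etale there, the singular
point is isolated. Then so is the zero, and the link is a torus, contrary to
(\ref{tame}.2). Hence $g_1<0$, and the real exceptional set of $Y'$ is a circle
bundle $\Sigma$ over $\RP^1$. The charts are glued by scalar multiples of the
identity on $(x_1,y_1)$, so $\Sigma$ is a torus. It is 1-sided because the link
of $X'$ is connected, and so its neighborhood is nonorientable. As $\mu_n$ acts
freely, $\Sigma/\mu_n\subset Y(\R)$ is a 1-sided torus or Klein bottle with
nonorientable neighborhood, contrary to (\ref{tame}.3).

The link of $X'$ projects onto the set where $g\leq0$ on a small circle
$z^2+t^2=\epsilon^2$. The zeros of $g$ on this circle are simple, since $X'$ has
at most an isolated singularity. By the last paragraph the set is thus a union of
disjoint arcs. The fiber is a circle over an interior point of an arc and a point
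over an endpoint, so each arc gives a sphere. If $n=2$, the arc through
$(0,\epsilon)$ gives a sphere on which $\mu_2$ acts freely. The quotient is a
component of the link of $P$, hence a 2-sided $\RP^2$ in $Y(\R)$. Therefore
$n=1$.
\end{proof}

\begin{say}[Proof of (\ref{main}) and (\ref{lists})]
$X_0$ is tame. Assume that $Y=X_i$ is tame, and let $f$ be the next contraction.
If the image of its exceptional set has no real point, the step is of type
(\ref{lists}.4) and nothing changes. By (\ref{fiber}) this covers all flips. In
the other cases we check the hypotheses of (\ref{top}).

If $E$ is contracted to a curve, then by (\ref{curve}) and (\ref{fiber}) $E(\R)$
is a finite union of circles, mapping to smooth points. If $E$ is contracted to a
point, (\ref{top}.1) holds by (\ref{links}). In case (\ref{point}.2), $E(\R)$ is
a circle. In case (\ref{point}.1), let $g_0$ be the part of $g$ of weight
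$2\ell$. Then
$$
E=(x^2+y^2+g_0(z,t)=0)\subset\PP(\ell,\ell,\alpha,1).
$$
If $g_0=0$, then $E(\R)$ is again a circle. If $g_0\neq0$, then $E$ has finitely
many singular points, and the step is of type (\ref{lists}.6) or (\ref{lists}.7).

So (\ref{top}) applies: $X_{i+1}$ is tame, and $M(X_i)$ is obtained from
$M(X_{i+1})$ by the three operations. Induction proves (\ref{main}).

When $E(\R)$ is a nonempty union of circles, no isolated point appears or
disappears, and the step is of type (\ref{lists}.5). A new real singular point is
of type (\ref{lists}.2) by (\ref{links}), or of type (\ref{lists}.3) by
(\ref{e6}).\qed
\end{say}

\section{The Hilbert Series of the Exceptional Divisor}

The assumptions of (\ref{point}) are in force for the rest of the paper.

\begin{notation}\label{ring}
Put $A=-K_Y$ and $B=-E$. A real generator of $\cO_{X,P}(nK_X)$ trivializes
$nA-n\alpha B$ near $E$. Set
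$$
G=(\Z A\oplus\Z B)/(nA-n\alpha B),\qquad \deg(iA+jB)=i\alpha+j.
$$
An element of $G$ is determined by its degree and its class in $G/\Z B=\Z/n$. For
$D\in G$ put
$$
\cO_E(D)=\cO_Y(D)/\cO_Y(D-E),\qquad R_D=f_*\cO_Y(D)/f_*\cO_Y(D-E).
$$
By (\ref{term}.2), $\cO_E(D)$ is a Cohen--Macaulay sheaf on $E$, invertible at
the real points. By (\ref{van}),
\begin{equation}
H^0(\cO_E(D))=R_D,\quad H^{>0}(\cO_E(D))=0\qquad\text{if }\deg D\geq-\alpha.
\tag{\ref{ring}.1}
\end{equation}

Let $\cS=\bigoplus_{i\in\Z/n}\cO_{X,P}(-iK_X)$ be the local ring of the index 1
cover $X'$. For $\sigma\neq0$ in the $i$th summand, let $\nu(\sigma)$ be the
coefficient of $E$ in $f^*\operatorname{div}\sigma$. It is positive unless
$\sigma$ is a unit, and $\sigma$ lies in $f_*\cO_Y(iA+jB)$ iff
$\nu(\sigma)\geq i\alpha+j$. So $\nu$ defines a filtration $\cS_{\geq c}$ whose
graded ring is $R=\bigoplus_{D\in G}R_D$. We see that $R$ has no homogeneous zero
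divisors, $R_0=\R$, and $R_D=0$ for all other $D$ of degree $\leq0$. Since $B$ is
$f$-ample,
$$
Y=\Proj\textstyle\bigoplus_{j\geq0}f_*\cO_Y(jB),\qquad
E=\Proj\bigoplus_{j\geq0}R_{jB}.
$$
\end{notation}

\begin{prop}\label{hilb}
There are an integer $r\geq1$ and an element $L\in G$ of degree $\ell=r/n$ with
the following properties.
\begin{enumerate}
\item $rE$ is Cartier and $\alpha E^3=2/r$.
\item $G/\Z L$ has order $r$ and is generated by $B$.
\item $\alpha\in\{\frac12,1,2\}$ and $n\leq2$. If $\alpha=\frac12$, then $r$ is
odd. If $\alpha\in\Z$ and $r$ is odd, then $n=1$.
\item $\displaystyle\sum_{D\in G}\dim R_D\cdot s^D=
\frac{1-s^{2L}}{(1-s^L)^2(1-s^A)(1-s^B)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $h(D)=\dim R_D$ and $e(D)=\chi(\cO_E(D))$. Serre duality on $Y$ gives
$e(D)=e(-A-B-D)$. Together with (\ref{ring}.1) this shows that
\begin{equation}
e(D)=h(D)+h(-A-B-D)\quad\text{unless }-1<\deg D<-\alpha.\tag{\ref{hilb}.5}
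\end{equation}
In particular $e(0)=e(-A-B)=1$ and $e(-A)=e(-B)=0$. On the other hand, by
(\ref{rr}),
\begin{align*}
\delta(D)&:=e(D)-e(D-A)-e(D-B)+e(D-A-B)\\
&=\psi(D+E)-2\psi(D)+\psi(D-E)\\
&=\alpha E^3+\sum_Q\bigl(\beta_Q(D+E)-2\beta_Q(D)+\beta_Q(D-E)\bigr).
\end{align*}
For $D=0$ we obtain
\begin{equation}
2=\alpha E^3+\sum_Q2\beta_Q(E).\tag{\ref{hilb}.6}
\end{equation}
Here $\alpha E^3>0$. A nonzero term $2\beta_Q(E)=v(r_Q-v)/r_Q$ is at least
$\frac12$, and it is at least 1 unless $v\equiv\pm1$. Real points have empty
baskets, and conjugate points contribute equal terms. So at most one conjugate
pair $Q,\bar Q$ has $v_Q(E)\neq0$, and for this pair $v_Q(E)=\pm1$.

Put $r=r_Q$, and let $v=\pm v_Q:G\to\Z/r$ be normalized by $v(B)=1$. If there is
no such pair, put $r=1$ and $v=0$. Then $rE$ is killed by every $v_Q$, so it is
Cartier, and (\ref{hilb}.6) gives (1). The second difference of $\beta_Q$ above
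is $1-1/r$ if $v(D)=0$ and $-1/r$ otherwise. Therefore
$$
\delta(D)=2\ \text{ if }v(D)=0,\qquad\delta(D)=0\ \text{ otherwise.}
$$

Let $0\leq b<r$ represent $v(A)$. By (\ref{rr}),
\begin{equation}
\psi(K_Y+E)-\psi(K_Y)-\psi(E)+\psi(0)=\alpha^2E^3-\frac{2b}r
=\frac{2\alpha-2b}r,\tag{\ref{hilb}.7}
\end{equation}
and this is an integer. So $2\alpha\in\Z$. Also $2/\alpha=rE\cdot E^2\in\Z$,
since $rE$ is equivalent to a difference of surfaces missing the singular points.
Hence $\alpha\in\{\frac12,1,2\}$, and (\ref{hilb}.5) holds for every $D\in G$.

Let $\eta(D)$ be the coefficient of $s^D$ in $(1-s^A)(1-s^B)\sum h(D)s^D$. Then
$\delta(D)=\eta(D)+\eta(-D)$ by (\ref{hilb}.5). Moreover $\eta(0)=1$, and
$\eta(D)=0$ for all other $D$ of degree $\leq0$. So $\ker v$ has no nonzero
element of degree 0. It is thus generated by one element $L$ of positive degree,
and
$$
\sum\eta(D)s^D=1+2s^L+2s^{2L}+\cdots.
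$$
This proves (2) and (4). The subgroups $\Z L$ and $\Z B$ have indices $r$ and
$n$, so $\deg L=r/n$.

Finally, $2\alpha\equiv2b\pmod r$ by (\ref{hilb}.7). So $2A-2\alpha B$ lies in
$\ker v$ and has degree 0. It is therefore zero, that is, $n\leq2$. If
$\alpha\in\Z$ and $r$ is odd, the same applies to $A-\alpha B$, and $n=1$. If
$\alpha=\frac12$, the congruence forces $r$ to be odd.
\end{proof}

\section{Divisor--to--Point Contractions}

In this section we derive (\ref{point}) from (\ref{hilb}).

\begin{notation}\label{uw}
Put $(H,H')=(B,A)$ if $\alpha\geq1$, and $(H,H')=(A,B)$ if $\alpha=\frac12$. Set
$k=\deg H'/\deg H\in\{1,2\}$. By (\ref{hilb}.4) there are $0\neq u\in R_H$ and
$w\in R_{H'}\setminus uR$. We also call these two elements $z\in R_A$ and
$t\in R_B$. Let $\Gamma\subset E$ be the curve with ideal $u\cO_E(-H)$. By
(\ref{hilb}.1),
$$
rH\cdot\Gamma=rH^2\cdot E=2/k.
$$
If $\Gamma$ is reduced, a homogeneous element of degree $\geq\deg H$ which
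vanishes on $\Gamma$ lies in $uR$. Indeed, its quotient by $u$ is a section of
some $\cO_E(D)$ outside a finite set. It extends by the Cohen--Macaulay property,
and (\ref{ring}.1) applies.
\end{notation}

The next two lemmas use once more that the real points have index 1.

\begin{lem}\label{parity}
\begin{enumerate}
\item If $k=1$, then $\ell\in\Z$. If $k=2$, then $r$ is odd, $(n,\alpha)$ is
$(1,2)$ or $(2,\frac12)$, $G=\Z H$ and $L=rH$.
\item $\Gamma$ is reduced and irreducible over $\R$, unless $n=\alpha=1$, $r$ is
odd and $\Gamma=C+C'$ as a cycle, with $rB\cdot C=rB\cdot C'=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C\subset E$ be a curve, irreducible over $\R$, and let $NH$ be Cartier near
$E$. Take a real divisor in the class $H$ which does not contain $C$. On the
normalization of $C$ it cuts out a conjugation invariant divisor with
coefficients in $\frac1N\Z$, integral at the real points. So
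$H\cdot C\in\Z+\frac2N\Z$.

If $\alpha\geq1$, take $N=r$. If $\alpha=\frac12$, then $2H=B$ and $r$ is odd;
take $N=2r$. In both cases $rH\cdot C$ is a positive integer, which is even if
$r$ is. Both claims now follow from $rH\cdot\Gamma=2/k$ and (\ref{hilb}.3). (Note
that $\Gamma$ has no embedded points, being Cohen--Macaulay.)
\end{proof}

\begin{lem}\label{gen}
Let $\lambda:R\to\R$ be an $\R$-algebra homomorphism which is nonzero in some
positive degree. Then the $D$ with $\lambda(R_D)\neq0$ generate $G$.
\end{lem}

\begin{proof}
$\lambda$ defines a real point $p\in E$. Every $\cO_E(D)$ is invertible at $p$,
and it is generated by $R_D$ if $\deg D\gg0$. If $\sigma\in R_D$ does not vanish
at $p$, then neither does a power of $\sigma$ lying in $\bigoplus R_{jB}$, so
$\lambda(\sigma)\neq0$. Thus $\lambda(R_D)\neq0$ for all $D$ of large degree.
\end{proof}

By (\ref{parity}.1) we have $\ell\geq\deg H'$ unless $k=2$ and $r=1$. Hence the
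following three cases complete the proof of (\ref{point}).

\begin{say}[$z,t$ satisfy no relation of degree $\leq\ell$, and
$\ell\geq\deg H'$]\label{indep}
By (\ref{hilb}.4) there are $x,y\in R_L$ such that $\R[x,y,z,t]\to R$ is
bijective in degrees $\leq\ell$. Lift the four elements to the appropriate
summands of $\cS$, and give $\cP=\R\{x,y,z,t\}$ the weights
$(\ell,\ell,\alpha,1)$. Then $\cP/\cP_{>\ell}\cong\cS/\cS_{>\ell}$. No variable
has weight $>\ell$, so this ring has embedding dimension 4. By (\ref{term}.1),
$x,y,z,t$ embed $X'$ as a hypersurface $(\phi=0)$ of multiplicity 2, and we may
take $\phi$ to be $\mu_n$-homogeneous. Its weight $d$ is at most $2\ell$. Let
$\phi_0$ be its part of weight $d$.

For every $c$ there is a surjection
$$
\cP/(\phi,\cP_{>c})\to\cS/\cS_{>c}.
$$
Put $\Pi=(1-s^\ell)^2(1-s^\alpha)(1-s)$. The dimensions of the two sides are the
sums of the coefficients, up to $s^c$, of $(1-s^d)/\Pi$ and of
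$(1-s^{2\ell})/\Pi$. Taking $c=d$ shows that $d\geq2\ell$. So $d=2\ell$ and all
these maps are bijective. Thus $\cS_{\geq c}$ is the weight filtration, and
$$
R=\R[x,y,z,t]/(\phi_0).
$$
The weighted blow up is $Y'=\Proj\bigoplus_j\cS_{\geq j}$, so $Y=Y'/\mu_n$. If
$n=2$, then $t$ is even and $z$ is odd, and $x,y$ are odd because $L$ generates
$G/\Z B$ by (\ref{hilb}.2). If $n=2$ and $\alpha=1$, then
$Y'=\operatorname{Spec}_Y(\cO_Y\oplus\cO_Y(A-B))$, which is \'etale over the
points of index 1.

Consider the quadratic form $q=\phi_0(x,y,0,0)$. If $r>1$, then $L$ does not
generate $G$, so $q$ is definite by (\ref{gen}). If $r=1$, then $L=A=B$ and
$\phi_0$ is a quadratic form, irreducible over $\R$. It is definite on some
plane, so $q$ is definite after a linear change of coordinates.

Now apply Weierstrass preparation and complete the square, first in $x$ and then
in $y$. Up to a unit this gives $\phi=x^2+y^2+g(z,t)$. These substitutions are
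$\mu_n$-equivariant. They preserve the weights, since $\phi$ has weight $2\ell$
and so the coefficients of the terms linear in $x$ or $y$ have weight $\geq\ell$.
If $k=2$, then $H'=2H$ does not generate $G$. By (\ref{gen}), $\phi_0$ does not
vanish on the $w$-axis, so $g$ contains $w^r$. We obtain (\ref{point}.1).
\end{say}

\begin{say}[$z,t$ satisfy a relation of degree $\leq\ell$]\label{dep}
Take a homogeneous relation and divide it by the highest possible power of $u$.
The result shows that a power of $w$ lies in $uR$, while $w\notin uR$. By
(\ref{uw}), $\Gamma$ is not reduced. By (\ref{parity}.2), $n=\alpha=1$, $r$ is
odd, and $\Gamma=2C$ with $rB\cdot C=1$.

Now $R$ is a $\Z$-graded domain, so $z,t$ satisfy an irreducible real binary
form. It is not linear, hence it is a definite quadratic form, and $r\geq3$. It
follows that $z$ and $t$ vanish at every real point of $E$, so $E(\R)=C(\R)$.

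By (\ref{ring}.1), $H^1(\cO_E)=H^2(\cO_E(-B))=0$. Hence $H^1(\cO_\Gamma)=0$ and
$H^1(\cO_C)=0$. As $C$ carries an ample line bundle of degree 1, it is
$\PP^1_\R$. We obtain (\ref{point}.2).
\end{say}

\begin{say}[$k=2$ and $r=1$]
Here the Hilbert series is $(1-s^H)^{-3}$. Let $u,x,y$ be a basis of $R_H$. The
curve $\Gamma$ is reduced and irreducible over $\R$ by (\ref{parity}.2), and
$x,y$ are linearly independent on it by (\ref{uw}). Multiplication by $x$ embeds
$\cO_E(-H)/u\cO_E(-2H)$ into $\cO_\Gamma$, with colength
$$
e(0)-2e(-H)+e(-2H)=1.
$$
So $x$ cuts out one reduced point on $\Gamma$. This point is real, hence $H$ is
Cartier there and $\Gamma$ is smooth there. Thus $\Gamma$ is geometrically
irreducible, and $y/x$ is not constant on it.

Therefore $u,x,y$ are algebraically independent, and $R=\R[u,x,y]$. So $X'$ is
smooth with coordinates $u,x,y$, and $Y'$ is the ordinary blow up. Taking
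$w=-x^2-y^2$ as a fourth coordinate, we obtain (\ref{point}.1.b) with $g=w$.\qed
\end{say}

\section{$cE_6$-type Points}

It remains to find the equation of $X$ in the one case where the topology did not
require it.

\begin{prop}\label{e6}
In case (\ref{dep}), $r=3$ and $P$ is of type (\ref{lists}.3).
\end{prop}

\begin{proof}
We may assume that $z^2+t^2=0$ in $R$. Since $\dim R_2=3$, there is a $y\in R_2$
outside the span of $zt$ and $t^2$. In the function field of $E$ we have
$y/t^2\notin\R(z/t)\cong\C$, so $y/t^2$ is transcendental. Hence $y,z,t$ generate
the subring $\R[y,z,t]/(z^2+t^2)$, whose Hilbert series is $(1-s)^{-2}$. By
(\ref{hilb}.4), up to degree $r$ we need exactly two more generators
$x,\xi\in R_r$.

Lift the five elements to $\cS$. Then $\cS/\cS_{>r}$ is the quotient of
$\R[x,\xi,y,z,t]$ by the monomials of weight $>r$ and by one relation with
leading form $z^2+t^2$. By (\ref{term}.1) this relation has a linear term, which
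involves only $x$ and $\xi$. Choosing these two suitably, we get
$$
\xi=z^2+t^2+p(y,z,t)\ \text{ in }\cS,\qquad X=(\phi(x,y,z,t)=0),
$$
where $p$ has weight $\geq3$ and $\phi$ has multiplicity 2.

Filter $\R\{x,y,z,t\}$ by the weights of the monomials in $x,\xi,y,z,t$. The
graded ring is the domain $\R[x,\xi,y,z,t]/(z^2+t^2)$, with Hilbert series
$(1-s^r)^{-2}(1-s)^{-2}$. The count in (\ref{indep}) shows that $\phi$ has weight
$\geq2r$, and that in case of equality $R$ is the quotient by the leading form
$\phi_0$.

Note that $\xi$ has multiplicity 2. Among the monomials of weight $\geq2r$, the
only one of multiplicity 2 is $x^2$. The only one of multiplicity 3 not divisible
by $x$ is $y^3$, and it requires $r=3$. A cDV equation with quadratic part $x^2$
has a cubic term not divisible by $x$. So $r=3$, $\phi$ has weight 6, and
$\phi_0$ contains $x^2$ and $y^3$. By (\ref{gen}), the part of $\phi_0$ quadratic
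in $x,\xi$ is definite.

Complete the square in $x$ and then in $\xi$ (this changes $p$), and rescale.
Then $\phi_0=x^2+\xi^2+y^3+(\text{other terms in }y,z,t)$. The monomials of
weight 3 in $p$ are divisible by $z$ or $t$, so they can be removed by adding
terms of weight 2 to $z$ and $t$. The rest of $p$ can be absorbed into $\xi$.
Thus we may assume that $\xi=z^2+t^2$.

Weierstrass preparation in $x$ and $y$, and the elimination of the $x$- and
$y^2$-terms, preserve the filtration and the shape of $\phi_0$. They give
$\phi=x^2+y^3+yg(z,t)+h(z,t)$. Here $g$ is a quartic form plus terms of weight
$\geq5$, and $h-\xi^2$ is a sextic form plus terms of weight $\geq7$. So $g$ has
multiplicity $\geq4$, and $h=(1+l)\xi^2+h_{\geq6}$ with $l$ linear in $z,t$.
Multiplying $z$ and $t$ by $(1+l)^{1/4}$ gives (\ref{lists}.3).
\end{proof}

\end{document}
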